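\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\dv}{\operatorname{div}}

\title[Propagator norm of Fokker-Planck equations]{A short proof of the
propagator norm identity for Fokker-Planck equations with linear drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arnold, Schmeiser and Signorello showed that the $L^2$-propagator norm of
a normalized Fokker-Planck equation
$\partial_t f=\dv(D\nabla f+Cxf)$, taken on functions of zero mass,
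equals the spectral norm of $e^{-Ct}$. We prove this theorem in one page,
using finite dimensional linear algebra and the density of polynomials.
On polynomials of bounded degree, the square of the propagator norm is an
eigenvalue. This eigenvalue can be read off from the leading part of an
eigenfunction, and the diffusion does not act on leading parts. The proof
uses no Hermite functions, tensors, Fock spaces or Bargmann transform,
and no formula for the general solution.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the Fokker-Planck (FP) equation
\begin{equation}\label{FP}
  \partial_t g=-\widetilde Lg
  :=\dv_y\big(\widetilde D\nabla_y g+\widetilde Cyg\big),
  \qquad y\in\R^d,\ t>0,
\end{equation}
with two constant matrices:
\begin{itemize}
\item a diffusion matrix $\widetilde D\in\R^{d\times d}$, which may be
singular,
\item a drift matrix $\widetilde C\in\R^{d\times d}$, which need not be
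symmetric.
\end{itemize}
Under the condition recalled in Section \ref{sec:prelim}, solutions of
unit mass tend to a Gaussian $g_\infty$. The sharp exponential rate was
obtained by an entropy method in \cite{AE}, and the polynomial correction
caused by Jordan blocks in \cite{M}. More precise information is carried
by the \emph{propagator norm}, the norm of $e^{-\widetilde Lt}$ on the
functions of zero mass in $L^2(\R^d,g_\infty^{-1})$. It was computed for
the kinetic FP-equation with quadratic potential in \cite{GM}. The main
theorem of Arnold, Schmeiser and Signorello \cite{ASS} determines it in
general: it equals the propagator norm of an ODE $\dot x=-Cx$ in $\R^d$.
Optimal decay constants and short-time asymptotics therefore pass from
the ODE to the PDE. Further applications are given in \cite{ASi,AEW}.

Several proofs of this identity are available. The one in \cite{ASS}
expands the solution in Hermite functions, arranges the coefficients in
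symmetric tensors, and follows their rank-one decompositions in time.
Alternatively, the propagator is a second quantized operator \cite{CMG},
and one can apply the norm bound for such operators, proved with tensor
powers or exponential vectors \cite{S,P}. In probabilistic terms, that
bound is Gebelein's inequality \cite{Ge} for Gaussian vectors, see
\cite{NPY}. The shortest proof known to us is due to Aleman and Viola
\cite{AV} and predates \cite{ASS}. For a unitarily equivalent operator,
they pass to a space of entire functions by the Bargmann transform, apply
the singular value decomposition of $e^{-Ct}$ there, and arrive at a
harmonic oscillator that is diagonal in the Hermite basis. Each of these
proofs first builds a model of the Hilbert space in which the scalar
product is explicit, and then estimates the propagator in that model.

Our purpose is to show that no such model is needed. The squared norm of
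an operator $T$ on a finite dimensional Hilbert space is an eigenvalue of
$T^*T$, and an eigenvalue may be estimated in any norm. We take for $T$
the FP-propagator on polynomials of bounded degree. Its adjoint is the
FP-propagator with $C^T$ in place of $C$. Hence the leading part $p$ of
an eigenfunction of $T^*T$ satisfies
\[
  \lambda\,p(x)=p\big(e^{-C^Tt}e^{-Ct}x\big),
\]
and evaluating this where $|p|$ is largest on the unit sphere gives the
sharp bound on $\lambda$. For the upper bound, the Gaussian weight enters
only through one integration by parts and the density of polynomials.

The theorem is not new, and the ideas in this proof have precedents.
Leading parts of polynomials are the classical way to find the
\emph{spectrum} of \eqref{FP}, see \cite{MPP}. The transport equation
that they obey is the one solved on the Bargmann side in \cite{AV}.
Bounding a symmetric operator through a second, more convenient norm is
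the idea of \cite{Lax}. Closest in method is \cite{PX}, where the maximal
correlation of two scalar random variables is obtained, via orthogonal
polynomial expansions, from the leading coefficients of a conditional
expectation operator and of its adjoint. The contribution of this note is
to apply the leading part argument directly to an eigenfunction of
$T^*T$, which makes all expansions unnecessary. We are not aware of an
earlier proof of the identity along these lines.

Section \ref{sec:prelim} states the theorem and normalizes the equation.
Sections \ref{sec:poly} and \ref{sec:proof} contain the proof. In Section
\ref{sec:more} the same argument gives the decay on the Hermite subspaces
and the extension to time dependent coefficients. Two standard facts,
density of polynomials and well-posedness, are proved in the Appendix, so
that no result of the papers above is used.

\section{Preliminaries and main result}\label{sec:prelim}

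\subsection{Steady state and propagator norm}
We keep the notation of \cite{ASS}.

\begin{definition}
Equation \eqref{FP} satisfies \emph{Condition $\widetilde A$} if
\begin{enumerate}
\item $\widetilde D=\widetilde D^T\ge0$,
\item $\{0\}$ is the only $\widetilde C^T$-invariant subspace of
$\ker\widetilde D$,
\item all eigenvalues of $\widetilde C$ have positive real part.
\end{enumerate}
\end{definition}

Under this condition the matrix
$K:=2\int_0^\infty e^{-\widetilde C\tau}\widetilde D
e^{-\widetilde C^T\tau}d\tau$ is well defined and solves
\begin{equation}\label{Lyap}
  \widetilde CK+K\widetilde C^T=2\widetilde D .
\end{equation}
It is positive definite: if $v\cdot Kv=0$, the vectors
$e^{-\widetilde C^T\tau}v$, $\tau\ge0$, span a
$\widetilde C^T$-invariant subspace of $\ker\widetilde D$, so $v=0$. The
steady state $g_\infty$ is the centered Gaussian density with covariance
$K$. We set
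\[
  \widetilde\HH:=L^2(\R^d,g_\infty^{-1}),\qquad
  \widetilde V_0:=\operatorname{span}_\R\{g_\infty\},\qquad
  C:=K^{-1/2}\widetilde CK^{1/2}.
\]
By $\|\cdot\|_{\B(X)}$ we denote the operator norm on $X$, where $\R^d$
carries the Euclidean norm $|\cdot|$.

\begin{theorem}[{\cite[Theorem 2.3]{ASS}}]\label{main1}
If \eqref{FP} satisfies Condition $\widetilde A$, then
\[
  \big\|e^{-\widetilde Lt}\big\|_{\B(\widetilde V_0^\perp)}
  =\big\|e^{-Ct}\big\|_{\B(\R^d)},\qquad t\ge0 .
\]
\end{theorem}

\subsection{The normalized equation}
As in \cite{ASS}, put $f(x):=(\det K)^{1/2}g(K^{1/2}x)$. This maps
$g_\infty$ to $f_\infty(x):=(2\pi)^{-d/2}e^{-|x|^2/2}$, and it maps
$\widetilde\HH$ isometrically onto $\HH:=L^2(\R^d,f_\infty^{-1})$.
Equation \eqref{FP} becomes
\begin{equation}\label{NFP}
  \partial_tf=-Lf:=\dv(D\nabla f+Cxf),\qquad D=\tfrac12(C+C^T),
\end{equation}
because $D:=K^{-1/2}\widetilde DK^{-1/2}\ge0$ is the symmetric part of
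$C$ by \eqref{Lyap}. With $V_0:=\operatorname{span}_\R\{f_\infty\}$,
Theorem \ref{main1} thus follows from the next statement. It is
\cite[Theorem 3.4]{ASS}, except that hypoellipticity is not assumed.

\begin{theorem}\label{main}
Let $C\in\R^{d\times d}$ satisfy $C+C^T\ge0$. Then
\begin{equation}\label{identity}
  \big\|e^{-Lt}\big\|_{\B(V_0^\perp)}
  =h(t):=\big\|e^{-Ct}\big\|_{\B(\R^d)},\qquad t\ge0 .
\end{equation}
\end{theorem}

Here $e^{-Lt}$ is the usual solution operator of \eqref{NFP}, which is
bounded on $\HH$ (see Lemma \ref{wellposed}). We note that
\begin{equation}\label{h1}
  h(t)\le1 ,
\end{equation}
since $\frac{d}{dt}|x|^2=-x\cdot(C+C^T)x\le0$ along solutions of
$\dot x=-Cx$.

\section{Evolution of polynomials}\label{sec:poly}

The map $u\mapsto uf_\infty$ identifies $\HH$ with $L^2(\R^d,f_\infty)$,
whose scalar product and norm we write as $\langle\cdot,\cdot\rangle$ and
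$\|\cdot\|$. Then $V_0^\perp$ corresponds to the functions with
$\langle u,1\rangle=0$. Inserting $f=uf_\infty$ in \eqref{NFP} gives
$\partial_tu=-A_Cu$, where
\begin{equation}\label{AC}
  A_Cu:=x\cdot C\nabla u-\dv(C\nabla u)
  =-f_\infty^{-1}\dv(f_\infty C\nabla u).
\end{equation}
Let $P_n$ be the space of real polynomials of degree at most $n$. It is
finite dimensional and invariant under $A_C$. So on $P_n$ the propagator
is simply the matrix exponential $e^{-A_Ct}$. For $u\in P_m$ we denote by
$[u]_m$ the homogeneous part of $u$ of degree $m$.

The following two lemmas hold for every real matrix $C$.

\begin{lemma}[Adjoint]\label{adjoint}
For all polynomials $u,v$ we have
$\langle A_Cu,v\rangle=\langle u,A_{C^T}v\rangle$.
\end{lemma}

\begin{proof}
By \eqref{AC} and integration by parts, both sides are equal to
$\int_{\R^d}(\nabla v\cdot C\nabla u)f_\infty\,dx$.
\end{proof}

\begin{lemma}[Leading part]\label{leading}
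If $u\in P_m$, then $[e^{-A_Ct}u]_m(x)=[u]_m(e^{-C^Tt}x)$.
\end{lemma}

\begin{proof}
The first term of $A_C$ preserves the degree of homogeneity, and the
second one lowers it by two. Hence $p(t,\cdot):=[e^{-A_Ct}u]_m$ solves
the transport equation $\partial_tp+(C^Tx)\cdot\nabla p=0$. It is
therefore constant along the curves $t\mapsto e^{C^Tt}x$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $t\ge0$, and write $h:=h(t)$, $T:=e^{-A_Ct}$ and
$Q:=e^{-C^Tt}e^{-Ct}$. Then $\|Q\|_{\B(\R^d)}=h^2$.

\emph{Upper bound.} For $n\ge1$ let
$W_n:=\{u\in P_n:\langle u,1\rangle=0\}$. The operators $A_C$ and
$A_{C^T}$ annihilate constants. By Lemma \ref{adjoint} they leave $W_n$
invariant and are adjoint to each other there. So $T^*=e^{-A_{C^T}t}$ on
$W_n$, and Lemma \ref{leading}, applied to $C$ and then to $C^T$, gives
\begin{equation}\label{key}
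  [T^*Tu]_m(x)=[u]_m(Qx),\qquad u\in W_n\cap P_m .
\end{equation}
As $W_n$ is finite dimensional, $\lambda:=\|T\|^2_{\B(W_n)}$ is an
eigenvalue of $T^*T$. Let $u\in W_n\setminus\{0\}$ be an eigenfunction,
$m$ its degree, and $p:=[u]_m\ne0$. Since $\langle u,1\rangle=0$, we have
$m\ge1$. By \eqref{key},
\[
  \lambda\,p(x)=p(Qx),\qquad x\in\R^d .
\]
Let $x_0$ maximize $|p|$ on the unit sphere. Then $p(x_0)\ne0$, and the
homogeneity of $p$ yields
\[
  \lambda\,|p(x_0)|=|p(Qx_0)|\le|Qx_0|^m\,|p(x_0)|\le h^{2m}\,|p(x_0)| .
\]
With \eqref{h1} we obtain $\lambda\le h^{2m}\le h^2$. This shows that
\begin{equation}\label{polybound}
  \|Tu\|\le h\,\|u\|\qquad
  \text{for all polynomials $u$ with $\langle u,1\rangle=0$}.
\end{equation}
These polynomials are dense in $\{1\}^\perp$ (Lemma \ref{dense}), so
$\|e^{-Lt}\|_{\B(V_0^\perp)}\le h$.

\emph{Lower bound.} For $a\in\R^d$ let $u_a(x):=a\cdot x$. Then
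$\langle u_a,1\rangle=0$, $\|u_a\|=|a|$, and $A_Cu_a=u_{Ca}$. Hence
$\|Tu_a\|=|e^{-Ct}a|$, and the supremum over $|a|=1$ gives
$\|e^{-Lt}\|_{\B(V_0^\perp)}\ge h$.
\end{proof}

\section{Further consequences of the proof}\label{sec:more}

Nothing in this section is needed for Theorem \ref{main}. Its aim is to
show that the known refinements also come out of the argument above.

\subsection{Decay on invariant subspaces}
For $m\ge1$ let $U_m$ be the orthogonal complement of $P_{m-1}$ in $P_m$.
Then $V^{(m)}:=f_\infty U_m$ is the subspace that \cite{ASS} defines by
means of Hermite functions. The next result recovers the singular values
found in \cite{AV}, and hence \cite[Theorem 6.1]{ASS}.

\begin{corollary}
Let $C+C^T\ge0$, and let $\sigma_1,\dots,\sigma_d$ be the singular values
of $e^{-Ct}$. Then $V^{(m)}$ is invariant under $e^{-Lt}$, and the
singular values of $e^{-Lt}$ on $V^{(m)}$ are
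$\sigma_1^{\alpha_1}\cdots\sigma_d^{\alpha_d}$, where
$\alpha\in\mathbb N_0^d$ and $\alpha_1+\dots+\alpha_d=m$. In particular,
$\|e^{-Lt}\|_{\B(V^{(m)})}=h(t)^m$.
\end{corollary}

\begin{proof}
By Lemma \ref{adjoint}, $U_m$ is invariant under $A_C$ and $A_{C^T}$.
Since $P_m=U_m\oplus P_{m-1}$, the map $u\mapsto[u]_m$ is an isomorphism
from $U_m$ onto the homogeneous polynomials of degree $m$. By
\eqref{key}, it conjugates $T^*T$ to the map $p\mapsto p(Q\,\cdot)$. In
coordinates where $Q=\operatorname{diag}(\sigma_1^2,\dots,\sigma_d^2)$,
this map multiplies the monomial $x^\alpha$ by
$\sigma_1^{2\alpha_1}\cdots\sigma_d^{2\alpha_d}$.
\end{proof}

\subsection{Time dependent coefficients}
The following extension is due to Arnold and Signorello
\cite[\S2.1]{ASi}.

\begin{corollary}
Let $C(t)$ be piecewise continuous on $[t_1,t_2]$, with
$C(t)+C(t)^T\ge0$. Let $S$ and $\Phi$ be the propagators from time $t_1$
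to time $t_2$ of \eqref{NFP} and of $\dot x=-C(t)x$, respectively. Then
$\|S\|_{\B(V_0^\perp)}=\|\Phi\|_{\B(\R^d)}$.
\end{corollary}

\begin{proof}
Let $\Phi(t)$ solve $\dot\Phi(t)=-C(t)\Phi(t)$ with $\Phi(t_1)=I$. By the
chain rule, $p(t,x):=p_0(\Phi(t)^Tx)$ solves
$\partial_tp+x\cdot C(t)\nabla p=0$. So the propagator $T$ on polynomials
acts on leading parts as $p\mapsto p(\Phi^T\cdot)$.

For a linear ODE $\dot z=-B(t)z$ in a finite dimensional Hilbert space,
the adjoint of the propagator over $[t_1,t_2]$ is the propagator of
$\dot z=-B(t_1+t_2-t)^*z$. We use this on $W_n$ and on $\R^d$. By Lemma
\ref{adjoint}, $T^*$ is the propagator that belongs to the drift matrix
$C(t_1+t_2-t)^T$, and the corresponding ODE-propagator is $\Phi^T$. Thus
\eqref{key} holds with $Q=\Phi^T\Phi$. The remainder of Section
\ref{sec:proof} applies with $\Phi$ in place of $e^{-Ct}$.
\end{proof}

\appendix
\section{Proofs of two standard facts}

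\begin{lemma}\label{dense}
Polynomials are dense in $L^2(\R^d,f_\infty)$. Those with
$\langle u,1\rangle=0$ are dense in $\{1\}^\perp$.
\end{lemma}

\begin{proof}
Let $u$ be orthogonal to all polynomials. By the Cauchy-Schwarz
inequality, $\int|u|f_\infty e^{R|x|}dx<\infty$ for all $R>0$. So the
Fourier transform of $uf_\infty$ is an entire function. All its
derivatives vanish at the origin, and hence $u=0$. For the second claim,
subtract from each approximating polynomial its mean.
\end{proof}

By a \emph{solution} of \eqref{NFP} we mean a distributional solution in
$C([0,\infty);\HH)$.

\begin{lemma}\label{wellposed}
Let $C+C^T\ge0$. For each $f_0\in\HH$, equation \eqref{NFP} has exactly
one solution $f(t)=e^{-Lt}f_0$ with $f(0)=f_0$, and
$\|f(t)\|_\HH\le\|f_0\|_\HH$. For polynomials $u$ we have
$e^{-Lt}(uf_\infty)=f_\infty e^{-A_Ct}u$.
\end{lemma}

\begin{proof}
Let $f$ be a solution. As $\int(1+|x|)|f|\,dx\le c\|f\|_\HH$, its Fourier
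transform $\hat f$ and $\nabla_\xi\hat f$ are continuous in $(t,\xi)$.
They satisfy
\[
  \partial_t\hat f+(C^T\xi)\cdot\nabla_\xi\hat f=-(\xi\cdot D\xi)\hat f .
\]
So $\hat f$ is $C^1$ and solves a linear scalar ODE along each curve
$\dot\xi=C^T\xi$. This proves uniqueness.

For a polynomial $u$, the function $f_\infty e^{-A_Ct}u$ is a solution by
\eqref{AC}. Estimate \eqref{polybound} was derived within the finite
dimensional spaces $W_n$, without using the present lemma. Together with
\eqref{h1}, $A_C1=0$ and the invariance of $W_n$, it gives
$\|e^{-A_Ct}u\|\le\|u\|$ for all polynomials. Now approximate
$f_0/f_\infty$ by polynomials. The corresponding solutions converge in
$\HH$, uniformly in $t$, to a solution with the stated bound.
\end{proof}

The same proof applies to piecewise continuous $C(t)$, on each interval
of continuity.

\end{document}
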